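# Universality for Extended Persistence by Filling In a Simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bottleneck distance between the extended persistence diagrams of two piecewise linear functions is at most the distance between the functions in the supremum norm. Bauer, Botnan, and Fluhr proved that no larger distance has this property, even for diagrams truncated at some degree: any two diagrams at finite distance come from two functions on one complex for which the bound is an equality. We give a short, elementary proof of their theorem. The complex consists of cubes indexed by the pairs of an optimal matching, together with a single simplex. Its diagrams are computed by the Künneth formula and one split exact sequence.

## 1 Introduction

Persistent homology describes a real-valued function by recording when homology classes appear and disappear in its sublevel sets. *Extended persistence*, introduced in [CSEH09], continues the sublevel set filtration with the homology of the domain relative to the superlevel sets, so that every class eventually disappears. For a piecewise linear (PL) function $f$ on a finite simplicial complex, the result is a finite multiset $\operatorname{Dgm}(f)$, the *extended persistence diagram*. It also determines the homology of all level and interlevel sets of $f$ [CdSM09, BEMP13].

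These diagrams are stable [CSEH09]: two functions on the same complex satisfy
$$d_B(\operatorname{Dgm}(f),\operatorname{Dgm}(g))\le\|f-g\|_\infty ,$$
where $d_B$ is the bottleneck distance. Bauer, Botnan, and Fluhr [BBF24] showed that, for the right notion of matching, this bound is the best possible. They draw the diagrams of all degrees in one strip $\mathbb M$ and allow truncation to an *admissible upset* $\mathbb U\subseteq\mathbb M$. A multiset on $\operatorname{int}\mathbb U$ is *realizable* if it is the restriction of the diagram of a PL function on a nonempty connected finite complex. The definitions are recalled in Section 2.

**Theorem 1.1** ([BBF24, Theorem 1.1]). *Let $\mathbb U$ be an admissible upset, and let $\mu$ and $\nu$ be realizable diagrams on $\operatorname{int}\mathbb U$ at finite bottleneck distance. Then some connected finite simplicial complex $X$ carries PL functions $f$ and $g$ such that*
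$$\operatorname{Dgm}(f)|_{\operatorname{int}\mathbb U}=\mu,\qquad \operatorname{Dgm}(g)|_{\operatorname{int}\mathbb U}=\nu,\qquad \|f-g\|_\infty=d_B(\mu,\nu).$$

Consequently $d_B$ is *universal*: every stable distance on realizable diagrams is bounded above by $d_B$.

In this paper we give a simpler proof of Theorem 1.1, valid for every admissible upset and every coefficient field. We take an optimal matching and represent each pair, apart from the one recording the ranges of the functions, by a cube with some marked facets. On this cube, $f$ and $g$ are each affine in a single coordinate. We then fill in one simplex on all the marked vertices and two extra ones. The sublevel and superlevel sets of the simplex are convex, so it contributes just one point to each diagram.

The closest earlier work is the original proof, the only one we know of, and we keep its outline. Three ideas come from [BBF24]: attaching one relative piece per matched pair to a contractible base, changing the direction of the function when an extended point crosses the diagonal, and first moving the boundary points of the matching into the correct range. Each step is carried out differently here.

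- The pieces in [BBF24, Section 4.1 and Appendix E] are horns and triangulated cylinders. Ours are products of intervals, so their diagrams are read off from those of an interval.
- In [BBF24, Section 4.2] the pieces are glued to a "booklet" by a norm-preserving functor. The result is analyzed with Eilenberg–Steenrod type properties of relative interlevel set homology, developed in Section 3 and Appendices A, B, and D of that paper. We use one simplex and the exact sequence of a triple.
- In [BBF24, Section 4.3] the matching is adjusted by an induction with a geometric case analysis. We clamp all coordinates at once.

For sublevel set persistence, the corresponding realization theorem is due to Lesnick [Les15]. Our three kinds of intervals are modeled on the closed, half-open, and open bars of level set persistence [CdSM09]. A survey that includes Theorem 1.1 is [BN22].

The proof uses only the interval decomposition of a finite sequence of vector spaces and textbook properties of singular homology. It uses neither stability nor any lemma of [BBF24]. We work with the original definition of $\operatorname{Dgm}(f)$ from [CSEH09]. The definition in [BBF24] is known to be equivalent, and Appendix A checks this directly.

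## 2 Preliminaries

Homology is taken with coefficients in a fixed field $K$. All spaces below are compact polyhedra, and finitely many subpolyhedra are always subcomplexes of a common triangulation, so excision applies to them. The product of pairs is
$$(Y,A)\times(Y',A')=(Y\times Y',\ A\times Y'\cup Y\times A').$$
By the Künneth formula, its homology is naturally isomorphic to $H_*(Y,A)\otimes H_*(Y',A')$ [Spa81, Section 5.3].

### 2.1 The Extended Persistence Diagram

A *stage* is a pair $(S,S')$ of one of the forms
$$((-\infty,s],\emptyset),\qquad(\mathbb R,\emptyset),\qquad(\mathbb R,[t,\infty))\qquad(s,t\in\mathbb R).$$
Stages are totally ordered by inclusion: first $s$ increases, and then $t$ decreases. Let $(Y,A)$ be a finite simplicial pair and $f\colon Y\to\mathbb R$ a PL function. For $Z\subseteq Y$, write $Z_S=Z\cap f^{-1}(S)$. The *extended persistence module* of degree $n$ is
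$$E_n(Y,A;f)\colon\ (S,S')\longmapsto H_n(Y_S,\ A_S\cup Y_{S'}),$$
with maps induced by inclusions. We omit $A$ when it is empty, and $f$ when it is understood.

Subdivide so that $f$ is linear on simplices. Each sublevel or superlevel set then deformation retracts onto the full subcomplex on its vertices. Hence the module changes only when $s$ or $t$ reaches the value of $f$ at a vertex, and it vanishes at both ends. It is therefore a finite direct sum of interval modules, unique up to order. Each summand is born at a stage with parameter $b$ and dies (first vanishes again) at a later stage with parameter $d$. We record it as the point $(b,d)$ in one of three *sheets*:

- $\mathrm{Ord}_n=\{b\le d\}$, if birth and death both occur at $s$-stages;
- $\mathrm{Ext}_n=\mathbb R^2$, if the birth occurs at an $s$-stage and the death at a $t$-stage;
- $\mathrm{Rel}_n=\{b\ge d\}$, if both occur at $t$-stages.

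The sheets, for $n\in\mathbb Z$, are regarded as disjoint, and we write their points as $\mathrm{Ext}_n(b,d)$ and so on. The resulting multiset is $\operatorname{Dgm}(Y,A;f)$. It is additive under direct sums of modules. It never contains a point on the diagonal $b=d$ of $\mathrm{Ord}_n$ or $\mathrm{Rel}_n$. For such a point $u$, let $\mathbf 1_u$ be the empty multiset. For any other point $u$, let $\mathbf 1_u$ be the multiset $\{u\}$.

### 2.2 Admissible Upsets and the Bottleneck Distance

In [BBF24] the sheets are arranged in the strip $\mathbb M=\{(x,y):|x+y|\le\pi\}$, ordered by $(x,y)\preceq(x',y')$ if $x\ge x'$ and $y\le y'$. Let $T(x,y)=(-\pi-y,\pi-x)$. Give the three kinds of stages the *angles* $\arctan s$, $\pi/2$, and $\pi-\arctan t$. A point of degree $n$ with birth angle $\alpha$ and death angle $\beta$ is placed at
$$T^{-n}(\pi-\beta,\alpha). \tag{2.1}$$
This identifies the sheets with the components of $\mathbb M$ that remain after deleting all lines $x=c$ and $y=c$ with $c\in\frac\pi2+\pi\mathbb Z$. In these coordinates, the extended metric of [BBF24] is
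$$\|u-v\|=\max\{|b-b'|,\ |d-d'|\}$$
for $u=(b,d)$ and $v=(b',d')$ in the same sheet. A point of a sheet has infinite distance from every point outside that sheet.

A closed upset $\mathbb U\subseteq\mathbb M$ is *admissible* if it contains the half $\{b\le d\}$ of $\mathrm{Ext}_0$, and each open half-sheet $\{b<d\}$ or $\{b>d\}$ is either contained in $\mathbb U$ or disjoint from it. (The half-sheets are the triangles of [BBF24, Figure 1.1].) Interior and boundary are taken in the plane. We need only two consequences of admissibility.

- **(U1)** The sheet $\mathrm{Ext}_0$ is contained in $\operatorname{int}\mathbb U$.
- **(U2)** A sheet that meets $\partial\mathbb U$ meets it exactly in its diagonal.

For (U1), note that $\mathrm{Ext}_0$ is an open square whose other half lies above its diagonal in the order $\preceq$. For (U2), open half-sheets avoid $\partial\mathbb U$, and whether a diagonal point lies in $\partial\mathbb U$ depends only on which adjacent half-sheets belong to $\mathbb U$.

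**Definition 2.1.** A *matching* between realizable diagrams $\mu$ and $\nu$ is a finite multiset $M$ of pairs $(u,v)\in\mathbb U\times\mathbb U$, none lying in $\partial\mathbb U\times\partial\mathbb U$, such that the first entries in $\operatorname{int}\mathbb U$ form $\mu$ and the second entries in $\operatorname{int}\mathbb U$ form $\nu$. Its *norm* $\|M\|$ is the largest distance between the entries of a pair. The *bottleneck distance* $d_B(\mu,\nu)$ is the infimum of these norms.

If this infimum is finite, it is attained. There are only finitely many ways to pair points of $\mu$ with points of $\nu$, and by (U2) each remaining point is best paired with the nearest diagonal point of its sheet.

## 3 Properties of Extended Persistence

Let $\mathbb I$ be the union of the sheets $\mathrm{Ord}_n$ for $n\ge0$ and the sheets $\mathrm{Ext}_n$ and $\mathrm{Rel}_n$ for $n\ge1$.

**Lemma 3.1 (Range).** *Let $f$ be a PL function with image $[p,q]$ on a connected finite complex $X$. Then $\operatorname{Dgm}(f)$ consists of one copy of $\mathrm{Ext}_0(p,q)$ and of points of $\mathbb I$ with both coordinates in $[p,q]$.*

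*Proof.* All coordinates are values of $f$, and there is no homology in negative degrees. The space $H_0(X)$ is one-dimensional. It is the image of $H_0(f^{-1}(-\infty,s])$ exactly when $s\ge p$. It maps onto $H_0(X,f^{-1}[t,\infty))$, which vanishes exactly when $t\le q$. So $\mathrm{Ext}_0$ contains only $(p,q)$, and $\mathrm{Rel}_0$ contains no point. ∎

**Lemma 3.2 (Filling).** *Let the finite complex $X$ be the union of a subcomplex $Y$ and a closed simplex $\Delta$, and put $A=Y\cap\Delta$. If $f\colon X\to\mathbb R$ is linear on simplices and $f(X)=f(\Delta)=[p,q]$, then*
$$\operatorname{Dgm}(X;f)=\mathbf 1_{\mathrm{Ext}_0(p,q)}+\operatorname{Dgm}(Y,A;f).$$

*Proof.* After excision, the exact sequences of the triples $(X_S,\ \Delta_S\cup X_{S'},\ X_{S'})$ form an exact sequence of modules
$$\cdots\to E_n(\Delta)\xrightarrow{\ i\ }E_n(X)\to E_n(Y,A)\to E_{n-1}(\Delta)\to\cdots.$$
Equip $I=[p,q]$ with its inclusion into $\mathbb R$. Then $f$ induces a map $f_*\colon E_n(X)\to E_n(I)$. At each stage, $f$ maps the convex sets $\Delta_S$ and $\Delta_{S'}$ onto the convex sets $I\cap S$ and $I\cap S'$. A surjection between convex sets is a homology isomorphism, so $f_*\circ i$ is an isomorphism by the five lemma. Thus $i$ is split injective in every degree, and
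$$E_n(X)\cong E_n(I)\oplus E_n(Y,A).$$
The diagram of $I$ is the single point $\mathrm{Ext}_0(p,q)$. ∎

## 4 Universality of the Bottleneck Distance

### 4.1 Lifting Points

Consider the unit interval with zero, one, or two marked endpoints:
$$J_0=([0,1],\emptyset),\qquad J_1=([0,1],\{1\}),\qquad J_2=([0,1],\{0,1\}).$$
To a point $u=(b,d)$ of $\mathbb I$ we assign the pair
$$(Q_u,A_u)=\begin{cases}J_2^{\,n}\times J_1&\text{if }u\in\mathrm{Ord}_n\text{ or }u\in\mathrm{Rel}_{n+1}\quad(n\ge0),\\ J_2^{\,n}\times J_0&\text{if }u\in\mathrm{Ext}_n\quad(n\ge1).\end{cases}$$
So $Q_u$ is the cube $[0,1]^{n+1}$, and $A_u$ is a nonempty union of facets. The pair depends only on the sheet of $u$. Define $f_u\colon Q_u\to\mathbb R$ by
$$f_u(z)=(1-z_k)\,b+z_k\,d,\qquad k=\begin{cases}1&\text{if }u\in\mathrm{Ext}_n\text{ and }b>d,\\ n+1&\text{otherwise.}\end{cases}$$

**Lemma 4.1.** *Let $u$ and $v$ be points in the same sheet of $\mathbb I$. Then*

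1. $\operatorname{Dgm}(Q_u,A_u;f_u)=\mathbf 1_u$;
2. $\|f_u-f_v\|_\infty=\|u-v\|$.

*Proof.* (1) Let $J$ be the $k$-th factor of $(Q_u,A_u)$, equipped with the function $\ell(z)=(1-z)b+zd$. At each stage, the pair defining $E_*(J;\ell)$ is either empty or an interval relative to zero, one, or two disjoint subintervals. In the latter three cases its homology is $K$ in degree $0$, zero, or $K$ in degree $1$, respectively. This gives the following table, in which all maps between nonzero stages are isomorphisms.

| Sheet of $u$ | Case | $J$ | Nonzero stages | Degree | $\operatorname{Dgm}(J;\ell)$ |
|---|---|---|---|---|---|
| $\mathrm{Ord}_n$ | $b<d$ | $J_1$ | $b\le s<d$ | $0$ | $\mathrm{Ord}_0(b,d)$ |
| $\mathrm{Rel}_{n+1}$ | $b>d$ | $J_1$ | $b\ge t>d$ | $1$ | $\mathrm{Rel}_1(b,d)$ |
| $\mathrm{Ord}_n$ or $\mathrm{Rel}_{n+1}$ | $b=d$ | $J_1$ | none | – | empty |
| $\mathrm{Ext}_n$ | $b\le d$ | $J_0$ | from $s=b$ on, while $t>d$ | $0$ | $\mathrm{Ext}_0(b,d)$ |
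| $\mathrm{Ext}_n$ | $b>d$ | $J_2$ | from $s=b$ on, while $t>d$ | $1$ | $\mathrm{Ext}_1(b,d)$ |

Since $f_u$ depends only on $z_k$, the pair defining $E_*(Q_u,A_u;f_u)$ at any stage is the product of the pair defining $E_*(J;\ell)$ with the remaining factors. These are copies of $J_0$ and $J_2$, whose homology is one-dimensional, in degree $0$ and $1$ respectively. By the Künneth formula, passing from $J$ to the cube therefore raises the degree by the number of remaining factors $J_2$. That number is $n$ in the first four rows and $n-1$ in the last. In every row the result is $\mathbf 1_u$.

(2) Write $v=(b',d')$. At the corners $(0,\dots,0)$ and $(1,\dots,1)$, the function $f_u-f_v$ takes the values $b-b'$ and $d-d'$. It suffices to show that all its values lie between these two. This is clear if $f_u$ and $f_v$ use the same coordinate. Otherwise, by symmetry, we may assume $b>d$ and $b'\le d'$. Then $d\le f_u\le b$ and $b'\le f_v\le d'$, so
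$$d-d'\le f_u-f_v\le b-b'. \qquad ∎$$

### 4.2 Lifting Matchings

*Proof of Theorem 1.1.* Let $M$ be a matching of norm $\delta=d_B(\mu,\nu)$. By Lemma 3.1 and (U1), the diagrams $\mu$ and $\nu$ each have exactly one point in $\mathrm{Ext}_0$, say $(p,q)$ and $(p',q')$. These two points must be paired, so $|p-p'|\le\delta$ and $|q-q'|\le\delta$. Let $(u_1,v_1),\dots,(u_r,v_r)$ be the other pairs. Each lies within a single sheet of $\mathbb I$.

*Clamping.* Apply $x\mapsto\min\{\max\{x,p\},q\}$ to both coordinates of every $u_i$, and $x\mapsto\min\{\max\{x,p'\},q'\}$ to both coordinates of every $v_i$. By Lemma 3.1, this fixes the points of $\mu$ and $\nu$. By (U2), it keeps the other entries in $\partial\mathbb U$. So we still have a matching. The expression $\min\{\max\{x,p\},q\}$ is $1$-Lipschitz in $(x,p,q)$ for the maximum norm, so the new norm is at most $\delta$, and hence equal to $\delta$. We may thus assume that the coordinates of every $u_i$ lie in $[p,q]$ and those of every $v_i$ lie in $[p',q']$.

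*The complex.* Let $(Y,A)$ be the disjoint union of the pairs $(Q_{u_i},A_{u_i})=(Q_{v_i},A_{v_i})$, with each cube triangulated by barycentric subdivision. Then every simplex of $Y$ with all vertices in $A$ belongs to $A$, since it lies in the largest face whose barycenter is one of its vertices. Let $\Delta$ be the abstract simplex on the vertices of $A$ and two new vertices $x_0,x_1$, and set
$$X=Y\cup\Delta .$$
This is a finite simplicial complex with $Y\cap\Delta=A$. It is connected because every cube meets $\Delta$.

*The functions.* On the $i$-th cube, put $f=f_{u_i}$ and $g=f_{v_i}$. Put
$$f(x_0)=p,\quad f(x_1)=q,\qquad g(x_0)=p',\quad g(x_1)=q',$$
and extend $f$ and $g$ linearly over $\Delta$. After the clamping, all vertex values of $f$ lie in $[p,q]$, so $f(X)=f(\Delta)=[p,q]$. Likewise $g(X)=g(\Delta)=[p',q']$. Lemmas 3.2 and 4.1(1) give
$$\operatorname{Dgm}(f)=\mathbf 1_{\mathrm{Ext}_0(p,q)}+\sum_{i=1}^r\mathbf 1_{u_i},\qquad \operatorname{Dgm}(g)=\mathbf 1_{\mathrm{Ext}_0(p',q')}+\sum_{i=1}^r\mathbf 1_{v_i}.$$
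By the definition of a matching, these restrict to $\mu$ and $\nu$ on $\operatorname{int}\mathbb U$. Finally, $|f-g|$ attains its maximum at a vertex, so Lemma 4.1(2) yields
$$\|f-g\|_\infty=\max\{|p-p'|,\ |q-q'|,\ \|u_1-v_1\|,\dots,\|u_r-v_r\|\}=\delta. \qquad ∎$$

**Remark 4.2 (Dimension).** The large dimension of $\Delta$ can be avoided. The module $E_n(X)$ is computed by pairs of full subcomplexes, so it depends only on the $(n+1)$-skeleton. If all sheets meeting $\operatorname{int}\mathbb U$ have degree at most $N$, we may therefore replace $X$ by its $(N+1)$-skeleton. For level set persistence in degree $0$ we have $N=1$, and we obtain a $2$-dimensional complex, as in [BBF24].

**Remark 4.3 (Connectedness).** The theorem fails if realizable diagrams may come from disconnected complexes. Let $\mathbb U=\mathbb M$. Let both $\mu$ and $\nu$ contain $\mathrm{Ext}_0(0,10)$ and $\mathrm{Ext}_0(11,20)$, and add $\mathrm{Ext}_1(10,10)$ to $\mu$ and $\mathrm{Ext}_1(11,11)$ to $\nu$. Each is the diagram of two segments, with a level circle attached to one of them, and $d_B(\mu,\nu)=1$. Suppose $f$ and $g$ realize them on one complex with $\|f-g\|_\infty=1$. The complex has two components, and $f$ and $g$ have the same image on each. But then $\mu$ and $\nu$ place the one-dimensional space $H_1$ in different components, a contradiction.

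## Appendix A. Equivalence of the Two Definitions

This appendix serves only to compare Section 2.1 with the definition of $\operatorname{Dgm}(f)$ in [BBF24]. The equivalence is not new. It goes back to [CdSM09, BEMP13] and is derived from a structure theorem in [BBF24, Appendix C]. Here is a direct argument.

We first recall that definition. The set $D=\{(x,y)\in\mathbb M:0\le y-x<2\pi\}$ is a fundamental domain for $T$. For $u=(x,y)\in D$, let
$$\rho(u)=\big(\{t: x\le\arctan t\le y\},\ \{t:\arctan t\le-\pi-x\ \text{ or }\ \arctan t\ge\pi-y\}\big).$$
The relative interlevel set homology of $f\colon X\to\mathbb R$ is the functor $h$ on $\mathbb M$ with $h(T^{-n}u)=H_n(f^{-1}\rho(u))$. It vanishes on $\partial\mathbb M$. Its maps are induced by inclusions within a translate of $D$, and by Mayer–Vietoris boundary operators between adjacent translates. Thus, by construction, an axis-parallel rectangle in $D$ with least corner $u$, greatest corner $w$, and other corners $v,v'$ yields the Mayer–Vietoris sequence
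$$\cdots\to h(T^{-1}w)\to h(u)\to h(v)\oplus h(v')\to h(w)\to h(Tu)\to\cdots. \tag{A.1}$$
The multiplicity of a point $v\in\operatorname{int}\mathbb M$ is defined as the codimension in $h(v)$ of the sum of the images of all $h(u)$ with $u\prec v$.

Every point of $\operatorname{int}\mathbb M$ has the form (2.1) for unique $n\in\mathbb Z$ and $-\frac\pi2\le\alpha<\beta<\frac{3\pi}2$.

**Proposition A.1.** *The multiplicity of $T^{-n}(\pi-\beta,\alpha)$ is the number of interval summands of $E_n(X;f)$ with birth angle $\alpha$ and death angle $\beta$.*

*Proof.* Put $v=(\pi-\beta,\alpha)$ and $V(\alpha,\beta)=h(T^{-n}v)$. For $-\frac\pi2<\theta<\frac{3\pi}2$, put $w_\theta=(-\frac\pi2,\theta)\in D$. Then $\rho(w_\theta)$ is the stage with angle $\theta$, so $E(\theta):=h(T^{-n}w_\theta)$ is the module $E_n(X;f)$.

Suppose first that $\alpha=-\frac\pi2$, so that $Tv=w_\beta$. Since $f$ is bounded, $w_\beta$ and its predecessor $(-\frac\pi2+\varepsilon,\beta)\in D$ give the same pair of preimages for small $\varepsilon>0$. So the multiplicity is zero, and no summand is born at this angle.

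Now let $\alpha>-\frac\pi2$. If $\alpha+\beta\ge\pi$, apply (A.1) to the rectangle in $D$ from $v$ to $w_\beta$. Otherwise, apply it to the rectangle in $D$ from $w_\alpha$ to $Tv=(-\pi-\alpha,\beta)$. One corner lies on $\partial\mathbb M$ in either case, and we obtain the exact sequence
$$V(-\tfrac\pi2,\beta)\to V(\alpha,\beta)\to E(\alpha)\to E(\beta).$$
So $V(\alpha,\beta)$ maps onto $N(\alpha,\beta):=\ker(E(\alpha)\to E(\beta))$, and the kernel of this surjection is the image of a strict predecessor. Every map into $V(\alpha,\beta)$ from a strict predecessor factors through some $V(\alpha',\beta)$ with $-\frac\pi2<\alpha'<\alpha$, or through some $V(\alpha,\beta')$ with $\alpha<\beta'<\beta$. These spaces map onto $N(\alpha',\beta)$ and $N(\alpha,\beta')$, respectively. The multiplicity is therefore the dimension of
$$N(\alpha,\beta)\Big/\Big(\sum_{\alpha'}\operatorname{im}\big(N(\alpha',\beta)\to E(\alpha)\big)+\sum_{\beta'}N(\alpha,\beta')\Big).$$
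An interval summand with birth angle $\alpha_0$ and death angle $\beta_0$ contributes one dimension to the numerator exactly when $\alpha_0\le\alpha<\beta_0\le\beta$. It survives in the quotient exactly when $\alpha_0=\alpha$ and $\beta_0=\beta$. ∎
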